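\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\CC{{\mathbf C}}
\def\NN{{\mathbf N}}
\def\ZZ{{\mathbf Z}}
\def\bx{{\mathbf x}}
\def\bp{{\mathbf p}}
\def\bs{{\mathbf s}}
\def\GG{{\mathcal G}}
\def\LL{{\mathcal L}}
\def\cR{{\mathcal R}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\OO{{\mathcal O}}
\def\id{{\rm id}}
\def\wt{\operatorname{wt}}
\def\Aut{\operatorname{Aut}}

\title[Stokes phenomenon and classification of first order PDEs]
{Stokes phenomenon and analytic classification of first order partial
differential equations at an irregular singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

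\begin{document}

\begin{abstract}
We classify, up to holomorphic contact transformations, nonlinear first order
partial differential equations in any number $n$ of variables at an irregular
singular point whose nonzero exponents are nonresonant and satisfy the
Poincar\'e condition. A $k$-summable transformation reduces each such equation
to a linear model. The Stokes data are $2k$ contact transformations of
$\CC^{2n-1}$. They form a complete set of invariants, and all admissible data
occur. For $n=1$ this is the theorem of Martinet and Ramis. We deduce an exact
formula for the Stokes jumps of formal solutions and a criterion for their
convergence. For nonlinear totally characteristic equations with exponent off
the negative real half-line, this answers a question of Luo, Chen and Zhang.
We also show that the Poincar\'e condition is necessary for the summable
reduction.
\end{abstract}

\maketitle
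\tableofcontents

\section{Introduction}

In the 1870s, Lie showed that a first order equation
\begin{equation}\label{eq:H}
H(\bx,u,\nabla u)=0,\qquad \bx\in\CC^n,\quad dH\ne0,
\end{equation}
has no local invariant at a regular point: a contact transformation turns it
into $\partial u/\partial x_1=0$. The local problem therefore lies at the
\emph{singular points}, where the hypersurface $H(\bx,u,\bp)=0$ is tangent to
the contact plane $du=\bp\cdot d\bx$. After translating $\bx$ and subtracting
an affine function from $u$, the equation near such a point reads
\begin{equation}\label{eq:K}
u=K(\bx,\nabla u),\qquad K(0)=0,\quad dK(0)=0.
\end{equation}
Its characteristics are the trajectories of
$$
Z_K=K_\bp\cdot\partial_\bx+(\bp-K_\bx)\cdot\partial_\bp .
$$
The eigenvalues of the linear part of $Z_K$ come in pairs
$(\lambda,1-\lambda)$. Formal, smooth and convergent normal forms were
obtained, under various conditions on these eigenvalues, by Oshima \cite{Os},
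Lychagin \cite{Ly} and Webster \cite{We}; see also \cite{JMZ}.

This paper treats the first degenerate case. We call the singular point
\emph{irregular of level $k\ge1$} if $0$ is a simple eigenvalue and the origin
is an isolated zero of $Z_K$ of multiplicity $k+1$. The basic example is the
totally characteristic equation
\begin{equation}\label{eq:TC}
\begin{gathered}
t\partial_tu=F(t,x,u,\partial_xu),\\
F(t,x,u,p)=f(x)t+b(x)u+x^{k+1}c(x)p+O(|(t,u,p)|^2),
\end{gathered}
\end{equation}
with $F$ holomorphic, $b:=b(0)\neq0$ and $c(0)\ne0$. If $b\notin\NN^*$, it has
a unique formal solution vanishing at $t=0$, which diverges in general. Its
Gevrey order was found in \cite{CLT}; see \cite{LT} for higher order
equations. Luo, Chen and Zhang \cite{LCZ} proved that this solution is
$k$-summable in $x$ when the nonlinear terms containing $\partial_xu$ vanish at
$x=0$, which is their condition $(F)$. Summation in two variables is studied in
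\cite{CLZ}. The description of the Stokes phenomenon was left as a problem in
\cite[\S1.3 and \S8.3]{LCZ}, even for semilinear equations. When $c(x)\equiv0$
and $b\notin(-\infty,0]\cup\NN^*$, Tahara \cite{Ta} reduced \eqref{eq:TC} to
$t\partial_tw=b(x)w$. For $c(0)\ne0$, we know of no earlier description of the
obstructions to such a reduction.

For ordinary differential equations, these questions were settled by Martinet
and Ramis \cite{MR}. Their theory was extended to classes of saddle-node vector
fields in higher dimension in \cite{Ec,CM,St}, and by Bittmann \cite{Bi} to the
eigenvalues $(0,\lambda,-\lambda)$, including a transversally symplectic
version. Those works classify vector fields. Here the contact structure has to
be preserved as well, and it forces resonances among the nonzero eigenvalues as
soon as $n\ge2$.

\subsection{Main results}

Write $\bx=(x,y)\in\CC\times\CC^{n-1}$, $\bp=(p,q)$ and $z=(y,q,p)$. To the
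components of $z$ we attach, in this order, the nonzero eigenvalues
$$
\nu=(\lambda_1,\dots,\lambda_{n-1},\,1-\lambda_1,\dots,1-\lambda_{n-1},\,1).
$$
For $a\in\NN^{2n-1}$ put $\omega_a=\langle a,\nu\rangle-1$. This number
vanishes when $z^a$ is $p$ or $y_iq_i$, and we call these $n$ monomials
\emph{resonant}. Our hypotheses are:
\begin{itemize}
\item[$(P)$] the $\nu_l$ lie in an open half-plane bounded by a line through
$0$;
\item[$(N)$] $\omega_a\ne0$ for every other monomial $z^a$.
\end{itemize}
For $n=2$, both hold whenever $\lambda_1$ is not real.

The \emph{models} are the linear equations
\begin{equation}\label{eq:model}
(1+\mu x^k)\,u=x^{k+1}\partial_xu+\sum_{i=1}^{n-1}\Lambda_i(x)\,y_i\partial_{y_i}u,
\end{equation}
where $\mu\in\CC$ and $\Lambda_i$ is a polynomial of degree at most $k$ with
$\Lambda_i(0)=\lambda_i$. Put $\gamma=x^{k+1}/(1+\mu x^k)$ and
$\kappa_i=\Lambda_i/(1+\mu x^k)$. The model then reads $u=Xu$, and it
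corresponds to $K=K_0$, where
$$
X=\gamma\partial_x+\sum\kappa_iy_i\partial_{y_i},\qquad
K_0=\gamma p+\sum\kappa_iy_iq_i .
$$
To \eqref{eq:K} we associate the form $\alpha_K=dK-\bp\cdot d\bx$ on
$\CC^{2n}$. Contact equivalence of equations amounts to conjugacy of these
forms (Lemma~\ref{lem:forms}). We write $\alpha_0$ and $Z_0$ for the form and
the field of the model.

Under $(P)$ and $(N)$, fix a real $\theta$ such that the \emph{weight}
$\wt\zeta=\Re(e^{i\theta}\zeta)$ is positive at each $\nu_l$ and nonzero at
each nonzero $\omega_a$. This is possible because, by $(P)$, only finitely many
$a$ matter. For $j\in\ZZ/2k$ and a small $\eta>0$, put
$\beta_j=(\pi-\theta+j\pi)/k$ and consider the sectors of small radius
$$
V_j:\ \beta_j-\eta<\arg x<\beta_{j+1}+\eta,\qquad
W_j:\ |\arg x-\beta_j|<\eta .
$$

\begin{theorem}\label{th:norm}
Let \eqref{eq:K} be irregular of level $k$ and satisfy $(P)$ and $(N)$. There
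exist a model \eqref{eq:model} and an invertible formal map $\hat\phi$ with
$\hat\phi^*\alpha_K=\alpha_0$. The model is unique up to the rotations
$x\mapsto\zeta x$ with $\zeta^k=1$, the permutations of the $\Lambda_i$, and
the exchanges $\Lambda_i\mapsto1+\mu x^k-\Lambda_i$.

Every such $\hat\phi$ is holomorphic in $z$ on a polydisc $\Delta$ and
$k$-summable in $x$, with sums $\phi_j$ on $V_j\times\Delta$. These satisfy
$\phi_j^*\alpha_K=\alpha_0$, and so define contact transformations of the model
into \eqref{eq:K}.
\end{theorem}

On each $W_j$, fix primitives $s$ of $1/\gamma$ and $s_i$ of $\kappa_i/\gamma$.
The field $Z_0$ has the first integrals $I=(Y,Q,U)$ given by
\begin{equation}\label{eq:I}
Y_i=e^{-s_i}y_i,\qquad Q_i=e^{s_i-s}q_i,\qquad U=e^{-s}K_0 .
\end{equation}
Give $I^a$ the weight $\wt\langle a,\nu\rangle$. Let $\GG_+$ be the group of
holomorphic germs $G$ at $0\in\CC^{2n-1}$ which preserve the contact structure
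$dU=Q\cdot dY$ and are such that, for each $l$, all monomials of $G_l-I_l$ have
weight larger than that of $I_l$. Define $\GG_-$ in the same way with
``smaller''; its elements are polynomial maps.

Let $\Aut$ be the group generated by the flow of $X$, the scalings of the
$y_i$, and the rotations $x\mapsto\zeta x$, $\zeta^k=1$, which preserve every
$\Lambda_i$. It acts on $(\bx,\bp)$ by cotangent lift.

\begin{theorem}\label{th:class}
Fix a model satisfying $(P)$ and $(N)$. The map
$g_j=\phi_j^{-1}\circ\phi_{j-1}$, defined over $W_j$, satisfies
$I\circ g_j=G_j\circ I$, where $G_j\in\GG_+$ for $j$ even and $G_j\in\GG_-$ for
$j$ odd. The assignment $K\mapsto(G_0,\dots,G_{2k-1})$ induces a bijection
$$
\frac{\{\text{holomorphic equations formally equivalent to the model}\}}
{\text{holomorphic contact transformations}}
\ \longrightarrow\ (\GG_+\times\GG_-)^k/\Aut ,
$$
where $\Aut$ acts by conjugating the $g_j$.
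\end{theorem}

The moduli space is explicit. The product $\GG_+\times\GG_-$ is parametrized by
the convergent power series in $(Y,Q,U)$ with no term in $U$ or $Y_iQ_i$
(Remark~\ref{rem:gen}). The identity component of $\Aut$ conjugates all the
$G_j$ by one diagonal map. For $n=1$, the group $\GG_+$ consists of the germs
$U+O(U^2)$ and $\GG_-$ of the translations, and we recover the moduli of
\cite{MR}.

Now let $\hat u=O(|\bx|^2)$ be a formal solution of \eqref{eq:K}. The
eigenvalues of the field $K_\bp(\bx,\nabla\hat u)\cdot\partial_\bx$ comprise
one member of each pair. We call $\hat u$ \emph{irregular} if $0$ is among
them, and we then choose the labelling in which the others are
$\lambda_1,\dots,\lambda_{n-1}$. The map $G_j$ sends $\{Q=U=0\}$ onto a
Legendrian manifold
\begin{equation}\label{eq:phi}
U=\varphi_j(Y),\qquad Q=\nabla\varphi_j(Y).
\end{equation}
We call the $\varphi_j$ the \emph{Stokes functions} of $\hat u$.

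\begin{theorem}\label{th:stokes}
Assume $(P)$ and $(N)$, and let $\hat u$ be an irregular formal solution. In
suitable holomorphic coordinates $(x,y)$, the series $\hat u$ has $k$-sums
$u_j$ over the $V_j$ which solve the equation, and the following hold.
\begin{enumerate}
\item Put $v_j=e^{s}\varphi_j(Y)$. There is a $k$-summable change of variables
$\pi_j=\id+O(x^2)$ such that, over $W_j$,
\begin{equation}\label{eq:jump}
(u_{j-1}-u_j)\circ\pi_j=v_j+\sum_{m\ge2}u_{j,m},\qquad
|u_{j,m}|\le Ce^{-cm/|x|^k}.
\end{equation}
Here $u_{j,m}$ is a homogeneous polynomial of degree $m$ in the derivatives of
$v_j$, with $k$-summable coefficients.
\item The series $\hat u$ converges if and only if all the $\varphi_j$ vanish.
\item Each $\varphi_j$ is a convergent series in those monomials $Y^e$ for
which $(-1)^j\wt(\langle e,\lambda\rangle-1)>0$. Every $2k$-tuple of such
series occurs for some equation in the given formal class.
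\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:TC}
Consider \eqref{eq:TC} with $b\notin(-\infty,0]\cup\NN^*$ and arbitrary
nonlinear terms. If $b\notin(0,2)$, then
Theorems~\ref{th:norm}--\ref{th:stokes} apply to the equation and to its formal
solution, with $n=2$ and $\lambda_1=1/b$. If $0<b<2$, they apply after a
substitution $t\mapsto t^m$.
\end{cor}

The last result shows that $(P)$ is the exact limit of Theorem~\ref{th:norm}.

\begin{theorem}\label{th:sharp}
Suppose that $(N)$ holds and $(P)$ fails. Then every model is formally
equivalent to a holomorphic equation for which no formal normalization is of
Gevrey order $1/k$ in $x$, uniformly for $z$ in a polydisc. In particular, no
normalization is $k$-summable in any direction.
\end{theorem}

\subsection{Plan of the paper}

Part~1 proves Theorem~\ref{th:norm}. Section~\ref{sec:formal} gives the formal
theory, Section~\ref{sec:key} the linear estimates, and
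Section~\ref{sec:norm} the sums. The main point is a choice of generating
function for which $\partial_x$ enters the conjugacy equation only through the
linear term $x^{k+1}\partial_x$. The loss of derivatives handled in \cite{LCZ}
by Nagumo norms then does not occur, and condition $(F)$ is not needed.

Part~2 determines the Stokes groups (Section~\ref{sec:groups}) and proves
Theorem~\ref{th:class} (Section~\ref{sec:class}). The overall scheme, and the
realization through almost complex structures, follow Malgrange \cite{Ma} and
Martinet--Ramis \cite{MR}. Section~\ref{sec:stokes} is devoted to formal
solutions and Section~\ref{sec:sharp} to Theorem~\ref{th:sharp}.

\subsection{Notations and related problems}

\begin{itemize}
\item We put $w=(\bx,\bp)$, and $O(m)$ means vanishing to order $m$ at $w=0$.
\item $C$ and $c$ denote positive constants, which may change from line to
line.
\item A function is \emph{exponentially small} if it is $O(e^{-c/|x|^k})$,
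uniformly in the other variables.
\item All objects are germs. The number $\eta$, the radius of the sectors and
the polydisc $\Delta$ may be decreased without notice.
\item We put $\sigma=-1/(kx^k)$, so that $x^{k+1}\partial_x=\partial_\sigma$.
On the ray $\arg x=\beta_j$ we have $\sigma=(-1)^je^{i\theta}|\sigma|$.
\end{itemize}

We do not classify equations with further resonances, for which several levels
of summation are to be expected, nor those violating $(P)$. In particular, the
Stokes phenomenon of \eqref{eq:TC} for real $b\le0$ is not covered. For vector
fields, the effect of small divisors on the Gevrey order is studied in
\cite{BS}.

\part{Summable normalization}

In this part we first bring the equation close to a model by a convergent
transformation, and then remove the remainder on sectors.

\section{Liouville forms and formal normal forms}\label{sec:formal}

The form $\Omega=d\alpha_K=d\bx\wedge d\bp$ is symplectic, and
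$\iota_{Z_K}\Omega=\alpha_K$. Thus $\alpha_K$ determines $Z_K$, we have
$\alpha_K(Z_K)=0$, and the flow of $Z_K$ at time $\tau$ multiplies $\alpha_K$
by $e^\tau$. Conversely, by the Darboux theorem, every $1$-form which vanishes
at $0$ and has a symplectic differential is an $\alpha_K$ in suitable
coordinates. The following reduction goes back to \cite{Ly}.

\begin{lemma}\label{lem:forms}
The equations defined by $K$ and $\tilde K$ are equivalent under a holomorphic
(or formal) contact transformation fixing the origin if and only if
$\phi^*\alpha_{\tilde K}=\alpha_K$ for some invertible holomorphic (or formal)
germ $\phi$.
\end{lemma}

\begin{proof}
We have $du-\bp\cdot d\bx=d(u-K)+\alpha_K$. Given $\phi$, the map
$(u,w)\mapsto(u-K(w)+\tilde K(\phi(w)),\phi(w))$ is therefore a contact
equivalence. Conversely, a contact equivalence restricts to a germ $\phi$ with
$\phi^*\alpha_{\tilde K}=e^{h}\alpha_K$. The germ
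$\psi(w)=\exp(h(w)Z_K)(w)$ is invertible because $Z_K(0)=0$. It satisfies
$\psi^*\alpha_K=e^h\alpha_K$ because $\alpha_K(Z_K)=0$. So
$\phi\circ\psi^{-1}$ conjugates the forms.
\end{proof}

A function $S(\bx,\bp)$ of order at least $3$ generates the symplectic map
$$
\phi_S:(\bx,\ \bp+S_\bx(\bx,\bp))\longmapsto(\bx+S_\bp(\bx,\bp),\ \bp).
$$
Since $\bp\cdot d(\bx+S_\bp)-(\bp+S_\bx)\cdot d\bx=d(\bp\cdot S_\bp-S)$, we
have $\phi_S^*\alpha_K=\alpha_{\tilde K}$, where
\begin{equation}\label{eq:gen}
\tilde K(\bx,\bp+S_\bx)=K(\bx+S_\bp,\bp)-\bp\cdot S_\bp+S .
\end{equation}
Put $Z_{\rm lin}=\sum\nu_lz_l\partial_{z_l}$ and $M=2k+3$.

\begin{proposition}\label{prop:prep}
Under $(N)$, a holomorphic symplectic change of coordinates gives
$K=K_0+O(2M-2)$ for some model $K_0$.
\end{proposition}

\begin{proof}
By $(N)$ the eigenvalues are distinct. The linear part $A$ of $Z_K$ satisfies
$\Omega(A\cdot,\cdot)+\Omega(\cdot,A\cdot)=\Omega$, so it has a symplectic
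eigenbasis. In that basis $K=\sum\lambda_iy_iq_i+O(3)$.

If $S$ is homogeneous of degree $m\ge3$, then \eqref{eq:gen} gives
$\tilde K=K-(Z_{\rm lin}-1)S+O(m+1)$. The operator $Z_{\rm lin}-1$ multiplies
$x^ez^a$ by $\omega_a$. After finitely many steps, therefore,
$$
K=g(x)p+\sum h_i(x)y_iq_i+O(2M-2),\qquad h_i(0)=\lambda_i,
$$
with polynomials $g=O(x^2)$ and $h_i$. For the polynomial part of $K$, the
components of the characteristic field generate the ideal $(g,z)$. The ideal of
$Z_K$ has colength $k+1$, and the two fields agree to order $2M-3>k+1$. By
Nakayama's lemma the two ideals coincide, so $g$ has order $k+1$.

A holomorphic change of $x$ brings $g\partial_x$ to its classical normal form
$\gamma\partial_x$ \cite{IY}. Substitutions $y_i\mapsto e^{f_i(x)}y_i$ then
change $h_i$ by $\gamma f_i'$, and so reduce it to $\kappa_i$. The cotangent
lifts of these maps preserve $\bp\cdot d\bx$ and the order of the remainder.
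\end{proof}

We record the characteristic field of the model:
$$
Z_0=X+\sum(1-\kappa_i)q_i\partial_{q_i}
+\Bigl((1-\gamma')p-\sum\kappa_i'y_iq_i\Bigr)\partial_p .
$$
By $(N)$, we have $\langle e,\lambda\rangle\ne1$ for all $e\in\NN^{n-1}$.
Looking at the terms of lowest degree, we obtain
\begin{equation}\label{eq:nosol}
v\in\CC[[\bx]],\quad Xv=v\quad\Longrightarrow\quad v=0 .
\end{equation}

\begin{proposition}\label{prop:aut}
Under $(N)$, two models are formally equivalent if and only if they differ by
the operations listed in Theorem~\ref{th:norm}. The formal automorphisms of
$\alpha_0$ are the elements of $\Aut$. In particular, they converge.
\end{proposition}

\begin{proof}
The listed operations are equivalences. For the exchange, use
$(y_i,q_i)\mapsto(q_i,-y_i)$. The elements of $\Aut$ preserve $K_0$ and
$\bp\cdot d\bx$, hence $\alpha_0$.

Let $\hat\psi^*\tilde\alpha_0=\alpha_0$. The two models have the same $k$ and,
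after permutations and exchanges, the same $\lambda_i$. On every jet space,
$Z_{\rm lin}$ is the semisimple part of both $Z_0$ and $\tilde Z_0$, so
$\hat\psi$ commutes with $Z_{\rm lin}$. By $(N)$, the equation
$\langle a,\nu\rangle=0$ forces $z^a=1$, and $\langle a,\nu\rangle=\lambda_i$
forces $z^a=y_i$. Hence
$$
x\circ\hat\psi=\chi(x),\qquad y_i\circ\hat\psi=f_i(x)y_i,
$$
and this map of the base conjugates $X$ to $\tilde X$.

The classical theory in one variable \cite{IY} gives $\tilde\mu=\mu$, and shows
that $\chi$ is a rotation composed with an element of the flow of
$\gamma\partial_x$. Composing with a rotation and with the flow of $X$, we may
assume $\chi=x$. Then $x^{k+1}f_i'/f_i=\tilde\Lambda_i-\Lambda_i$ has degree at
most $k$, so both sides vanish. After a scaling, $\hat\psi$ fixes $\bx$. Being
symplectic, it has the form $\bp\mapsto\bp+\nabla v(\bx)$ with $v(0)=0$. This
map changes $\alpha_0$ by $d(Xv-v)$, so $v=0$ by \eqref{eq:nosol}.
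\end{proof}

Since $K_0$ is linear in $\bp$, equation \eqref{eq:gen} with $\tilde K=K_0$
becomes
\begin{equation}\label{eq:HJ}
\LL S=\cR(w,S_\bp),
\end{equation}
where $\LL=(1+\mu x^k)(Z_0-1)$ and
$$
\cR(w,\xi)=(1+\mu x^k)\bigl(K(\bx+\xi,\bp)-K_0(w)-\partial_\bx K_0(w)\cdot\xi\bigr).
$$
The right-hand side of \eqref{eq:HJ} contains no derivative of $S$ with respect
to $x$.

\section{Weighted norms and a key lemma}\label{sec:key}

From now on, except in Section~\ref{sec:sharp}, we assume $(P)$ and $(N)$. By
the choice of $\theta$, there is a small $\delta>0$ such that, for all
nonresonant $z^a$,
\begin{equation}\label{eq:gap}
|\Re(e^{i\theta'}\omega_a)|\ge c(1+|a|)\qquad\text{if }|\theta'-\theta|\le2\delta .
\end{equation}

Let $r>0$ be small and let $E$ be a set on which $0<|x|\le r$. For a series
$f=\sum f_a(x)z^a$ with coefficients defined on $E$, and for $m\in\NN$, put
$$
\|f\|_m=\sum_ar^{|a|}\sup_{x\in E}\ |f_a(x)|\Bigl(\frac r{|x|}\Bigr)^{\max(m-|a|,0)} .
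$$
Let $\|f\|_m'$ be the same sum with the additional factor $1+|a|$. These norms
increase with $m$, and
\begin{equation}\label{eq:norms}
\|fg\|_{m+m'}\le\|f\|_m\|g\|_{m'},\qquad
\|\partial_{z_l}f\|_{m-1}\le r^{-1}\|f\|'_m .
\end{equation}
A holomorphic germ $f=O(m)$ satisfies $\|f\|_m\le Cr^m$.

Put $\theta_j=\theta-(j+\frac12)\pi$. Let $\Sigma_j$ be the domain around the
direction $\arg x=(\beta_j+\beta_{j+1})/2$ which is given in the $\sigma$-plane
by the union of half-planes
$$
\bigcup_{|\psi-\theta_j|\le\delta}\bigl\{\Re(e^{-i\psi}\sigma)>1/(kr^k)\bigr\}.
$$
We have $|x|<r$ on $\Sigma_j$, and $\Sigma_j$ contains a sector $V_j$ with
$\eta=\delta/(2k)$.

\begin{lemma}[Key Lemma]\label{lem:key}
There are constants $C$ and $c_0>0$ such that the following hold for all small
$r$.
\begin{enumerate}
\item Let $E=\Sigma_j$. On series with holomorphic coefficients, $\LL$ has a
linear right inverse satisfying
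$\|\LL^{-1}g\|_M'\le Cr^{-2k}\|g\|_{M+2k}$.
\item Let $E$ be a ray $\sigma=\tau e^{i\psi}$, $\tau\ge\tau_0\ge1/(kr^k)$,
with $|\psi-\theta+j\pi|\le\delta$. For any $T>0$, put
$\varpi=e^{c_0\min(\tau,T)}$. If $f$ has $C^1$ coefficients vanishing at
$\tau_0$, and $\|f\|'_M<\infty$, then
$$
\|\varpi f\|'_M\le Cr^{-2k}\|\varpi\LL f\|_{M+2k}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\LL$ sends $f_a(x)z^a$ to a sum of terms with the same value of
$\omega_a$. So the resonant and nonresonant parts can be treated separately.

\emph{Nonresonant part.} Write $\LL=\partial_\sigma+\cD+\cB$, where
$\cD z^a=\omega_az^a$. The operator $\cB$ is a sum of terms $O(x)$,
$O(x)z_l\partial_{z_l}$ and $O(1)y_iq_i\partial_p$, with coefficients depending
only on $x$. Hence
\begin{equation}\label{eq:B}
\|\cB f\|_M\le Cr\|f\|'_M .
\end{equation}

For (1), let $\psi_\pm=\theta_j\pm(\frac\pi2-2\delta)$. The domain $\Sigma_j$
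is stable under $\sigma\mapsto\sigma+\tau e^{i\psi_\pm}$ for $\tau\ge0$, and
$|\sigma+\tau e^{i\psi_\pm}|\ge|\sigma|\sin\delta$ there. By \eqref{eq:gap},
one of the two directions, say $\psi$, satisfies
$\Re(\omega_ae^{i\psi})\le-c(1+|a|)$. Then
$$
f_a(\sigma)=-e^{i\psi}\int_0^\infty e^{\omega_ae^{i\psi}\tau}\,
g_a(\sigma+\tau e^{i\psi})\,d\tau
$$
solves $(\partial_\sigma+\omega_a)f_a=g_a$. This defines a right inverse $\cJ$
of $\partial_\sigma+\cD$ with $\|\cJ g\|'_M\le C\|g\|_M$. By \eqref{eq:B}, the
operator $\cJ(1+\cB\cJ)^{-1}$ is a right inverse of $\LL$ with the same kind of
bound.

For (2), we recover the bounded function $f_a$ from
$(\partial_\sigma+\omega_a)f_a$ by integrating from $\tau_0$ if
$\Re(\omega_ae^{i\psi})>0$, and from infinity otherwise. In both cases the
kernel is bounded by $e^{-c(1+|a|)|\tau-\tau'|}$, with $c$ as in
\eqref{eq:gap}. For $m\le M$, the logarithm of the weight $\varpi(r/|x|)^m$ is
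Lipschitz in $\tau$ with constant $c_0+Mr^k$. This is less than $c/2$ if
$c_0=c/4$ and $r$ is small. Thus
$\|\varpi f\|'_M\le C\|\varpi(\LL-\cB)f\|_M$, and \eqref{eq:B} lets us absorb
the term in $\cB$.

\emph{Resonant part.} Write $f=f_0p+\sum f_iy_iq_i$ and
$g/(1+\mu x^k)=g_0p+\sum g_iy_iq_i$. The equation $\LL f=g$ reads
$$
\gamma f_0'-\gamma'f_0=g_0,\qquad \gamma f_i'=g_i+\kappa_i'f_0 .
$$
Since $M-1>k+1$, its only possible solution of finite norm is
$$
f_0=\gamma\int_0^x\frac{g_0}{\gamma^2}\,dx,\qquad
f_i=\int_0^x\frac{g_i+\kappa_i'f_0}{\gamma}\,dx,
$$
where the paths are radial and stay in $E$. Suppose $\|g\|_{M+2k}=1$ and put
$\varrho=|x|/r$. Then $|g_0|\le Cr^{-1}\varrho^{M+2k-1}$ and
$|g_i|\le Cr^{-2}\varrho^{M+2k-2}$. It follows that
$$
|f_0|\le Cr^{-1-k}\varrho^{M+k-1},\qquad |f_i|\le Cr^{-2-2k}\varrho^{M-2},
$$
so $\|f\|'_M\le Cr^{-2k}$. The same estimates hold with the weight $\varpi$,
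which does not decrease as $x\to0$.
\end{proof}

\section{Proof of Theorem~\ref{th:norm}}\label{sec:norm}

\subsection{Sectorial families}

A \emph{sectorial family} is a collection $(f_j)_{j\in\ZZ/2k}$ of bounded
holomorphic maps on $V_j\times\Delta$ such that $f_{j-1}-f_j$ is exponentially
small on $W_j\times\Delta$. We use two classical results, which hold for
functions with values in a Banach space \cite{Ba,HS}.

By the Ramis--Sibuya theorem, the $f_j$ have a common Gevrey asymptotic
expansion $\hat f\in\OO(\Delta)[[x]]$ of order $1/k$. By Watson's lemma, $f_j$
is the only function on $V_j\times\Delta$ with this Gevrey expansion, because
the opening of $V_j$ exceeds $\pi/k$. It is the $k$-sum of $\hat f$ in the
bisecting direction of $V_j$.

In particular, a family is determined by its series. Its derivatives again form
a family, whose series is the derivative of $\hat f$.

\begin{lemma}\label{lem:chart}
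Let $(\phi_j)$ be a sectorial family whose series is an invertible formal map
fixing $0$. Then each $\phi_j$ is injective, and its inverse has a bounded
differential. The images cover a neighborhood of $0$ minus a smooth
hypersurface. The map $\phi_j^{-1}\circ\phi_{j-1}$ is defined on
$W_j\times\Delta$ and differs from the identity by an exponentially small term.
\end{lemma}

\begin{proof}
The truncation of $\hat\phi$ modulo $x^2$ is a biholomorphic germ. Composing
with its inverse, we may assume $\phi_j=\id+O(x^2)$, and then
$D\phi_j=\id+O(x)$. Let $w'$ lie in a smaller domain, with first coordinate
$x'$, and let $\varepsilon$ be small. Every solution of $\phi_j(w)=w'$ lies in
the ball of radius $\varepsilon|x'|$ around $w'$. In that ball the equation has
exactly one solution, by contraction. All the assertions follow, the
hypersurface being $x=0$.
\end{proof}

\subsection{Solving the conjugacy equation}

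Take coordinates as in Proposition~\ref{prop:prep}. Then
$\cR(w,0)=O(2M-2)$ and $\partial_\xi\cR(w,0)=O(2M-3)$. Let $E=\Sigma_j$, and
let $S$ and $\tilde S$ belong to the ball $\|\cdot\|'_M\le r^M$. By
\eqref{eq:norms}, their $\bp$-derivatives satisfy $\|\cdot\|_{M-1}\le r^{M-1}$.
Substituting them into the Taylor series of $\cR$, we find
\begin{equation}\label{eq:lip}
\cR(w,S_\bp)-\cR(w,\tilde S_\bp)=A\cdot(S-\tilde S)_\bp,\qquad
\|A\|_{M-1}\le Cr^{M-1}.
\end{equation}
Now $2M-2\ge M+2k$ and $M-2=2k+1$. So Lemma~\ref{lem:key}(1) and
\eqref{eq:norms} show that $S\mapsto\LL^{-1}\cR(w,S_\bp)$ is Lipschitz on the
ball, with constant
$$
Cr^{-2k}\cdot r^{M-1}\cdot r^{-1}=Cr .
$$
The image of $0$ has norm at most $Cr^{-2k}r^{2M-2}=Cr^{M+1}$. Fix $r$ small.
The map is then a contraction of the ball, and its fixed point $S_j$ is a
bounded holomorphic solution of \eqref{eq:HJ} on $\Sigma_j\times\{|z|<r\}$.

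\subsection{End of the proof}

We show that $D=S_j-S_{j-1}$ is exponentially small. For a suitable $\tau_0$,
all the rays $\sigma=\tau e^{i\psi}$, $\tau\ge\tau_0$, with
$|\psi-\theta+j\pi|\le\delta/2$ lie in $\Sigma_{j-1}\cap\Sigma_j$. On such a
ray, $\LL D=A\cdot D_\bp$ with $A$ as in \eqref{eq:lip}. Let $\chi(\tau)$ be
smooth, equal to $0$ near $\tau_0$ and to $1$ for $\tau\ge\tau_0+1$. Then
$$
\LL(\chi D)=A\cdot(\chi D)_\bp+e^{-i\psi}\chi'D .
$$
The last term has compact support, so Lemma~\ref{lem:key}(2) gives
$$
\|\varpi\chi D\|'_M\le Cr\,\|\varpi\chi D\|'_M+C_r,
$$
with $C_r$ independent of $T$ and $\psi$. The left-hand side is finite, and we
may assume $Cr\le1/2$. Letting $T\to\infty$, we obtain
$|D|\le C'e^{-c_0|\sigma|}$ on $W_j\times\Delta$.

Thus $(S_j)$ is a sectorial family. Its series is $O(M)$, because the
coefficient of $z^a$ in $S_j$ is $O(x^{M-|a|})$ for $|a|<M$. The first and
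second derivatives of $S_j$ therefore tend to $0$ at the origin. Hence, for
fixed $\bx$, the equation $\bp'+\partial_\bx S_j(\bx,\bp')=\bp$ can be solved
for $\bp'$ by contraction, and the solutions for $j-1$ and $j$ are
exponentially close.

The maps $\phi_j=\phi_{S_j}$ thus form a sectorial family whose series
$\hat\phi$ is tangent to the identity. By \eqref{eq:HJ}, we have
$\phi_j^*\alpha_K=\alpha_0$, and hence $\hat\phi^*\alpha_K=\alpha_0$.

By Proposition~\ref{prop:aut}, the model is unique in the stated sense, and any
other normalization to it is $\hat\phi\circ\psi$ with $\psi\in\Aut$. If $\psi$
rotates $x$ by the angle $2\pi m/k$, this is the series of the sectorial family
$(\phi_{j+2m}\circ\psi)$. Theorem~\ref{th:norm} is proved.\qed

\part{Moduli and Stokes phenomenon}

We now compare the sums on consecutive sectors, first for the normalizing map
and then for formal solutions.

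\section{The Stokes groups}\label{sec:groups}

Put $\vartheta=dU-Q\cdot dY$. A direct computation from \eqref{eq:I} gives
\begin{equation}\label{eq:sympl}
\alpha_0=e^s\,\vartheta,\qquad Z_0=\partial_s\quad
\text{in the coordinates }(s,I).
\end{equation}
Let $\cI_j$ be the set of germs of holomorphic maps $g$ on $W_j\times\Delta$
such that $g^*\alpha_0=\alpha_0$ and $g-\id$ is exponentially small.

\begin{proposition}\label{prop:iso}
The relation $I\circ g=G\circ I$ defines a bijection $g\mapsto G$ from $\cI_j$
onto $\GG_+$ if $j$ is even, and onto $\GG_-$ if $j$ is odd.
\end{proposition}

\begin{proof}
Put $\tilde z=(y,q,K_0)$ and
$\bs=(s_1,\dots,s_{n-1},s-s_1,\dots,s-s_{n-1},s)$. Then
$I_l=e^{-\bs_l}\tilde z_l$ and $\bs_l=(\nu_l+o(1))\sigma$. The number
$\omega_{a,l}=\langle a,\nu\rangle-\nu_l$ equals $\omega_{a'}$, where $z^{a'}$
is $z^aq_i$, $z^ay_i$ or $z^a$ according as $z_l$ is $y_i$, $q_i$ or $p$. If
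$z^{a'}$ is resonant, then $\langle a,\bs\rangle-\bs_l$ is constant. Otherwise
$\omega_{a,l}$ satisfies \eqref{eq:gap}.

Let $g\in\cI_j$. It preserves $Z_0$, so $I\circ g$ and $s\circ g-s$ are first
integrals. Near $I=0$ they are therefore convergent series $G(I)$ and $h(I)$,
and $h(0)=0$ because $s\circ g-s\to0$ as $x\to0$. By \eqref{eq:sympl},
$e^hG^*\vartheta=\vartheta$. So $G$ is a contact map, and it determines $g$.

Write $G_l-I_l=\sum_ac_{a,l}I^a$. Then
\begin{equation}\label{eq:modes}
e^{\bs_l}(I_l\circ g-I_l)=\sum_ac_{a,l}\,
e^{\bs_l-\langle a,\bs\rangle}\,\tilde z^a ,
\end{equation}
and the left-hand side is exponentially small. For fixed $x$ and small
$\varepsilon$, the polydisc $|\tilde z|\le\varepsilon|x|^{k+1}$ is contained in
$\Delta$. Cauchy's inequalities on it show that each coefficient
$c_{a,l}e^{\bs_l-\langle a,\bs\rangle}$ tends to $0$ as $x\to0$. On the ray
$\arg x=\beta_j$ we have
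$$
\Re(\bs_l-\langle a,\bs\rangle)=-\bigl((-1)^j\wt\omega_{a,l}+o(1)\bigr)|\sigma| ,
$$
and in the resonant case this quantity is constant. Hence $c_{a,l}=0$ unless
$(-1)^j\wt\omega_{a,l}>0$. This says that $G$ belongs to the stated group.

Conversely, let $G$ belong to that group. Then $G^*\vartheta=\rho\vartheta$,
where $\rho=\partial_UG_U-G_Q\cdot\partial_UG_Y$. For $G\in\GG_+$, all
monomials of $\rho-1$ have positive weight. For $G\in\GG_-$ they would have
negative weight, so $\rho=1$. Define
$$
g(s,I)=(s-\log\rho(I),\,G(I)).
$$
This map preserves $\alpha_0$ by \eqref{eq:sympl}. By \eqref{eq:gap}, for each
monomial that occurs and for $x\in W_j$ small, uniformly in $a$,
$$
|e^{\bs_l-\langle a,\bs\rangle}|\le e^{-c(1+|a|)|\sigma|}.
$$
So the series in \eqref{eq:modes} converges and is exponentially small for
bounded $\tilde z$. The same holds for $\log\rho(I)$. Thus $g$ moves $x$ and
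$\tilde z$ by exponentially small amounts. It does the same to
$p=(K_0-\sum\kappa_iy_iq_i)/\gamma$, and so $g\in\cI_j$.
\end{proof}

Call a germ \emph{triangular} if each of its components differs from the
corresponding coordinate by terms of larger weight, or each by terms of smaller
weight. Such a germ is invertible, with an inverse of the same kind. Indeed, in
the first case its linear part is unipotent, and in the second it is a
polynomial map that can be inverted one component at a time.

\begin{remark}\label{rem:gen}\rm
For $G=(Y',Q',U')\in\GG_\pm$, we may therefore take $(Y,Q',U)$ as coordinates.
Put $\Theta(Y,Q',U)=U'-U-Q'\cdot(Y'-Y)$. The contact condition is equivalent to
$$
Y'=Y-\Theta_{Q'},\qquad Q'=(1+\Theta_U)Q+\Theta_Y .
$$
These formulas identify $\GG_+$ with the convergent series $\Theta$ whose
monomials have weight larger than $\wt1$, and $\GG_-$ with those whose
monomials have smaller weight. Only $U$ and the $Y_iQ_i'$ have weight exactly
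$\wt1$.
\end{remark}

\section{Proof of Theorem~\ref{th:class}}\label{sec:class}

\subsection{The invariants are complete}

By Lemma~\ref{lem:chart}, $g_j=\phi_j^{-1}\circ\phi_{j-1}$ belongs to $\cI_j$,
and Proposition~\ref{prop:iso} provides $G_j$. Replacing $\hat\phi$ by
$\hat\phi\circ\psi$ with $\psi\in\Aut$ replaces $(g_j)$ by
$(\psi^{-1}\circ g_{j+2m}\circ\psi)$. If a biholomorphic germ $\Psi$ satisfies
$\Psi^*\alpha_{\tilde K}=\alpha_K$, then the $\Psi\circ\phi_j$ are the sums of
a normalization of $\tilde K$, with the same $g_j$. So the map of the theorem
is well defined.

Suppose that $K$ and $\tilde K$ have the same image. Choose the normalizations
so that $g_j=\tilde g_j$ for all $j$. The maps $\tilde\phi_j\circ\phi_j^{-1}$
then agree on the overlaps. By Lemma~\ref{lem:chart} they define a bounded
holomorphic map $\Psi$ off a hypersurface, and $\Psi$ extends across it by
Riemann's theorem. We have $\Psi(0)=0$ and $\Psi^*\alpha_{\tilde K}=\alpha_K$.
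In particular $\Psi$ is symplectic, hence invertible. By
Lemma~\ref{lem:forms}, the two equations are equivalent.

\subsection{All invariants occur}

Let $(G_j)$ be given, and let $g_j\in\cI_j$ be the corresponding maps. Choose a
smooth function $\chi_j$ of $\arg x$, supported in the angular interval of
$W_j$ and equal to $1$ near $\beta_j$. On $V_j\times\Delta$ put
$$
\Psi_j=\id+\chi_{j+1}\,(g_{j+1}-\id).
$$
The map $\Psi_j-\id$ is exponentially small, together with each of its
derivatives. So $\Psi_j$ is a diffeomorphism onto its image, as in
Lemma~\ref{lem:chart}. Near the ray $\beta_j$ we have $\Psi_j=\id$ and
$\Psi_{j-1}=g_j$. Both are holomorphic there, and $\Psi_{j-1}=\Psi_j\circ g_j$.

Let $J_0$ be the standard complex structure. Define $J=(\Psi_j)_*J_0$ on
$\beta_j\le\arg x\le\beta_{j+1}$. Since $J=J_0$ near each ray, this is a smooth
integrable complex structure on a neighborhood of $0$ minus $\{x=0\}$. All
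derivatives of $J-J_0$ tend to $0$ along $x=0$. Hence $J$ extends smoothly, and
the extension is integrable by continuity.

By the Newlander--Nirenberg theorem \cite{NN}, there is a germ of smooth
diffeomorphism $\Xi$, fixing $0$, which carries $J$ to $J_0$. After decreasing
$\eta$, the maps $\phi_j=\Xi\circ\Psi_j$ are holomorphic and bounded on
$V_j\times\Delta$, and $\phi_{j-1}=\phi_j\circ g_j$ over $W_j$. So they form a
sectorial family. Its series $\hat\phi$ has the invertible linear part
$D\Xi(0)$.

Since $g_j^*\alpha_0=\alpha_0$, the forms $(\phi_j^{-1})^*\alpha_0$ agree on
the overlaps. They are bounded by Lemma~\ref{lem:chart}, so they extend to a
holomorphic form $\alpha$ near $0$, with $\hat\phi^*\alpha=\alpha_0$. Thus
$\alpha(0)=0$ and $d\alpha$ is symplectic. In Darboux coordinates,
$\alpha=\alpha_K$ for some holomorphic $K$. This equation is formally
equivalent to the model, and its Stokes data are the given $G_j$.
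Theorem~\ref{th:class} is proved.\qed

\section{The Stokes phenomenon of formal solutions}\label{sec:stokes}

\subsection{Proof of Theorem~\ref{th:stokes}}

A function $u$ with $u(0)=0$ and $\nabla u(0)=0$ solves \eqref{eq:K} if and
only if $\alpha_K$ vanishes on the graph of $\nabla u$. This graph is
Lagrangian, so it is then invariant under $Z_K$.

Let $\hat L$ be the graph of $\nabla\hat u$. By our labelling,
$\hat\phi^{-1}(\hat L)$ is tangent to $L_0=\{\bp=0\}$. It is therefore the
graph of a formal gradient $\nabla v$ with $Xv=v$. By \eqref{eq:nosol},
$\hat L=\hat\phi(L_0)$.

Let $\pi_j$ be the $\bx$-component of $\phi_j|_{L_0}$. The $\pi_j$ form a
sectorial family with an invertible series $\hat\pi$. After a holomorphic
change of the independent variables, $\pi_j=\id+O(x^2)$. Define $u_j$ by
$$
u_j\circ\pi_j=K\circ\phi_j|_{L_0}.
$$
Since $\alpha_K$ vanishes on $\phi_j(L_0)$, this manifold is the graph of
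$\nabla u_j$, and $u_j$ solves the equation.

The map $Y\mapsto G_{j,Y}(Y,0,0)$ is triangular. So the Legendrian manifold
$G_j(\{Q=U=0\})$ has the form \eqref{eq:phi}, and the monomials of $\varphi_j$
have the weights stated in (3). The function $v_j=e^s\varphi_j(Y)$ satisfies
$Xv_j=v_j$. It is exponentially small over $W_j$, by the estimate used for
\eqref{eq:modes}. In the coordinates $(\bx,\bp)$, the equations \eqref{eq:phi}
read $\bp=\nabla v_j$. Hence, over $W_j$,
\begin{equation}\label{eq:graphs}
\phi_{j-1}(L_0)=\phi_j(g_j(L_0))\subset\phi_j(\{\bp=\nabla v_j\}).
\end{equation}

For $\epsilon\in\CC$, put
$\Gamma^\epsilon(\bx)=\phi_j(\bx,\epsilon\nabla v_j(\bx))$, and let
$\pi^\epsilon$ be its $\bx$-component. Fix a point $\bx_0=(x_0,y_0)$ over
$W_j$, and let $|\epsilon|\le e^{c/|x_0|^k}$ with $c$ small. On a ball around
$\bx_0$ of radius a small multiple of $|x_0|$, the difference
$\pi^\epsilon-\pi_j$ is still exponentially small. So $\pi^\epsilon$ can be
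inverted near $\pi_j(\bx_0)$, holomorphically in $\epsilon$. The function
$$
u^\epsilon=K\circ\Gamma^\epsilon\circ(\pi^\epsilon)^{-1}
$$
is uniformly bounded. It solves the equation, because $\epsilon v_j$ solves the
model. We have $u^0=u_j$, and $u^1=u_{j-1}$ by \eqref{eq:graphs}.

Let $u_{j,m}(\bx_0)$ be the $m$-th Taylor coefficient of
$\epsilon\mapsto u^\epsilon(\pi_j(\bx_0))$. Cauchy's inequalities give the
bound in \eqref{eq:jump}, and the Taylor series converges at $\epsilon=1$. By
the chain rule, $u_{j,m}$ is a homogeneous polynomial of degree $m$ in the
derivatives of $v_j$. Its coefficients are polynomials in the derivatives of
$\phi_j$ and $K\circ\phi_j$ along $L_0$ and in $1/\det D\pi_j$, so they are
$k$-summable. To find the first term, we evaluate $\alpha_K$ on
$\partial_\epsilon\Gamma^\epsilon$ in two ways:
$$
(\partial_\epsilon u^\epsilon)\circ\pi^\epsilon
=\alpha_K(\partial_\epsilon\Gamma^\epsilon)
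=\alpha_0(\nabla v_j\cdot\partial_\bp)=Xv_j=v_j .
$$
This proves \eqref{eq:jump}. In particular, $(u_j)$ is a sectorial family. Its
series is $\hat u$, because $\hat u\circ\hat\pi=K\circ\hat\phi|_{L_0}$.

If all the $\varphi_j$ vanish, the $u_j$ glue to a bounded holomorphic function
off $\{x=0\}$, and $\hat u$ converges. Conversely, if $\hat u$ converges, then
$u_j=\hat u$ for all $j$. So $g_j$ preserves $L_0$, and $\varphi_j=0$. This
proves (2).

Finally, let series $\varphi_j$ as in (3) be given. Apply
Theorem~\ref{th:class} to
$$
G_j(Y,Q,U)=(Y,\ Q+\nabla\varphi_j(Y),\ U+\varphi_j(Y)).
$$
After a linear symplectic change, $\hat\phi$ is tangent to the identity. Then
$\hat\phi(L_0)$ is the graph of the gradient of an irregular formal solution,
whose Stokes functions are the $\varphi_j$.\qed

\subsection{Proof of Corollary~\ref{cor:TC}}

Let $q$ stand for $\partial_tu$, and put $H=tq-F(t,x,u,p)$. The point
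$t=x=u=p=0$, $q=f(0)/(1-b)$ is singular, and $H_u=-b\ne0$ there. On $H=0$, the
field $F_uZ_K$ is
$$
\dot t=t,\qquad \dot x=-F_p,\qquad \dot q=(F_u-1)q+F_t,\qquad
\dot p=F_up+F_x .
$$
Modulo $t$, the functions $F$ and $F_up+F_x$ generate the ideal $(u,p)$. Modulo
$(t,u,p)$, we have $F_p=x^{k+1}c(x)$, and $\dot q=0$ determines $q$ as a
function of $x$. So the multiplicity is $k+1$.

On the graph of the formal solution, with coordinates $(t,x)$, the field $Z_K$
has the eigenvalues $1/b$ and $0$. Thus the spectrum is $\{0,1,1/b,1-1/b\}$,
and the solution is irregular with $\lambda_1=1/b$.

Conditions $(P)$ and $(N)$ hold if $b$ is not real. For real $b>1$, condition
$(P)$ holds, and $(N)$ means that neither $b$ nor $b/(b-1)$ is an integer. This
is the case for every non-integer $b>2$. The substitution $t\mapsto t^m$
preserves the form of \eqref{eq:TC} and replaces $b$ by $mb$. If $b>0$ is not
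an integer, we can choose $m$ so that $mb>2$ is not an integer.\qed

\begin{remark}\rm
Undo the scaling of $x$ made in Proposition~\ref{prop:prep}. The monomial $Y^m$
of $\varphi_j$ then contributes to $v_j$ a multiple of
$$
y^m\exp\Bigl(-\frac{m-b+o(1)}{k\,c(0)\,x^k}\Bigr).
$$
For $m\ge1$, these exponentials decay fastest along the singular directions
$\arg x^k=\arg((m-b)/c(0))$ found in \cite{LCZ}. The coefficients of the
$\varphi_j$ play the role of the Stokes constants of \eqref{eq:TC}.
\end{remark}

\section{Equations without condition $(P)$}\label{sec:sharp}

We prove Theorem~\ref{th:sharp}. Since $(P)$ fails, we have $n\ge2$. As
$1=\lambda_1+(1-\lambda_1)$, some nontrivial combination of the $\lambda_i$ and
$1-\lambda_i$ with nonnegative real coefficients vanishes. By Dirichlet's
theorem, large multiples of these coefficients come arbitrarily close to
integers. We thus find monomials $z^a$ in $(y,q)$, of unbounded degree, with
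$\langle a,\nu\rangle\to0$. Multiplying them by $y_1q_1$, we get monomials
$z^{a_m}$ of strictly increasing degrees at least $3$, independent of $p$ and
divisible by $q_1$, such that $0\ne\omega_{a_m}\to0$.

On the coefficient of $z^{a_m}$, the operator $\LL$ acts as
$x^{k+1}\partial_x+P_m(x)$. Here $P_m=\sum_{i\le k}P_{m,i}x^i$ is a polynomial
with $P_{m,0}=\omega_{a_m}$. Choose an integer $N_m>|P_{m,k}|$, and let $f_m$
be the formal solution of
$$
x^{k+1}f_m'+P_mf_m=x^{N_m}.
$$
Put $B_m=|2\omega_{a_m}|^{-1/k}$, so that $B_m\to\infty$.

We claim that the coefficients of $f_m$ are not $O(B_m^e\,e!^{1/k})$. Write
$f_m=\sum_eh_eB_m^e\,e!^{1/k}x^e$. Comparing the coefficients of $x^{e+k}$
gives, as $e\to\infty$,
$$
|h_e|\le\bigl(\tfrac12+o(1)\bigr)\max_{1\le i\le k}|h_{e+i}| .
$$
If $(h_e)$ were bounded, it would therefore vanish eventually. Then $f_m$ would
be a polynomial of degree $N\ge N_m$, and $x^{k+1}f_m'+P_mf_m$ would have
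degree $N+k>N_m$. This contradiction proves the claim.

For any choice of $\epsilon_m\in\{0,1\}$, the function
$$
K=K_0+(1+\mu x^k)^{-1}\sum_m\epsilon_mx^{N_m}z^{a_m}
$$
is holomorphic near $0$. We solve \eqref{eq:HJ} in the form
$S=\sum_{|a|\ge3}S_a(x)z^a$, by induction on $|a|$. The coefficient of $z^a$ in
\eqref{eq:HJ} reads
$$
(x^{k+1}\partial_x+\omega_a+O(x))S_a=(1+\mu x^k)(K-K_0)_a+\cdots,
$$
where the dots involve only coefficients of $S$ and $K$ of lower degree in $z$.
The operator on the left is invertible on $\CC[[x]]$. So $S$ exists, and
$\hat\phi=\phi_S$ is a formal normalization of $K$.

The $y_1$-component of $\hat\phi$ is $y_1+S_{q_1}(\bx,\bp')$, where
$\bp'=\bp+O(|z|^2)$. Its coefficient of $z^{a_m}/q_1$ is therefore
$\tilde f_m+\epsilon_me_mf_m$. Here $e_m\ge1$ is the exponent of $q_1$ in
$z^{a_m}$, and the series $\tilde f_m$ depends only on
$\epsilon_1,\dots,\epsilon_{m-1}$. By the claim, we can choose the $\epsilon_m$
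successively so that, for every $m$, the coefficients of this series are not
$O(B_m^e\,e!^{1/k})$.

If $\hat\phi$ were of Gevrey order $1/k$ on a polydisc, Cauchy's inequalities
would give bounds $O(B^e\,e!^{1/k})$ for all these series, with a single $B$.
This is impossible, since $B_m\to\infty$. By Proposition~\ref{prop:aut}, every
other normalization differs from $\hat\phi$ by a convergent map preserving
$\{x=0\}$. Composition with such a map preserves the Gevrey class.
Theorem~\ref{th:sharp} is proved.\qed

\end{document}
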